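\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Area-minimizing Cones over Minimal Products:\\[4pt] Grassmannians and General Factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.}
Jiao, Cui and Xin proved that cones of dimension at least $8$ over minimal products of Grassmannians are area-minimizing. We complete the classification, for arbitrary mixtures of Grassmannians, Pl\"ucker embedded oriented Grassmannians and irreducible symmetric $R$-spaces. The cone is area-minimizing exactly when it has dimension at least $8$, or has dimension $7$ and no factor is a circle.

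The same classification holds if we also admit as factors any number of links of regular area-minimizing hypercones or of cones satisfying Lawlor's criterion, together with the link of one \emph{arbitrary} area-minimizing cone.

Two arbitrary factors cannot be admitted. In all sufficiently large dimensions there are two regular calibrated cones for which neither the cone over the minimal product of the links nor the Cartesian product of the cones is area-minimizing. This answers a question of Y. Zhang in the negative.

\tableofcontents

\section{Introduction}

A cone is area-minimizing if its part in the unit ball has least mass among all chains with the same boundary. Such cones are the tangent cones of solutions of the Plateau problem. In higher codimension a principal source of examples is the curvature criterion of Lawlor \cite{Law}, which produces an area-nonincreasing retraction onto the cone.

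Minimal submanifolds $M_i^{n_i}$ of unit spheres, $1\le i\le m$, have a \emph{minimal product}
\[
M=\lambda_1M_1\times\cdots\times\lambda_mM_m,\qquad \lambda_i=\sqrt{n_i/n},\qquad n=n_1+\cdots+n_m,
\]
which is again minimal in a unit sphere. We always assume $n_i\geq1$. If $m\geq2$ and all factors are spheres, then by \cite[Theorem 5.1.1]{Law} the cone $C(M)$ is area-minimizing if and only if
\begin{equation}\label{D}
n\ge7,\qquad\text{or}\qquad n=6\ \text{ and }\ n_i\ge2\ \text{ for all } i.
\end{equation}

Cones over a single Grassmannian were studied by Kerckhove \cite{Ker}, Kanno \cite{Kan} and Jiao--Cui \cite{JC}, among others. The cone over the Veronese $\R P^2$ was recently shown to be area-minimizing mod $2$ by Liu \cite{Liu}. For products, Ohno--Sakai \cite{OS} treated certain $R$-spaces. Tang--Zhang \cite{TZ} treated isoparametric focal submanifolds for $\dim C\ge10$, and allowed minimal isoparametric hypersurfaces as well for $\dim C\ge37$. A further family is due to Cui \cite{Cui}.

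Jiao, Cui and Xin \cite{JCX} proved that cones over products of Grassmannians $G(l,k;\mathbb F)$, $\mathbb F=\R,\C,\mathbb H$, are area-minimizing for $\dim C\geq8$. They also treated products of oriented Grassmannians and, with computer algebra, twelve cones of dimension $7$. They left open the cones of smaller dimension, the cones of dimension $7$ with a circle factor, and mixed products.

Zhang \cite{Z25} proved that the cone over the product of any closed minimal submanifold with sufficiently many copies of itself, or with a sphere of sufficiently large dimension, is area-minimizing. He asked the following (question $(\star)$ of \cite{Z25}; see also \cite{Z19}), and gave partial answers for cones verified by Lawlor's estimates.
\begin{quote}
If $C(L_1)$ and $C(L_2)$ are regular area-minimizing cones, is the cone over the minimal product of $L_1$ and $L_2$ area-minimizing?
\end{quote}
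In view of the case of spheres, the question has content in the range \eqref{D}.

\medskip
\noindent{\bf Statement of Results.}
A \emph{link} is a closed embedded minimal submanifold of a unit sphere, not necessarily connected, and its cone is called \emph{regular}. Unless otherwise stated, coefficients are either $\Z_2$ or $\Z$. In the second case all links are oriented. Our first result settles the three questions left in \cite{JCX}.

\begin{theorem}\label{A}
Let $m\ge2$. Let each $M_i$ be a sphere, a standardly embedded $G(l,k;\mathbb F)$, $\mathbb OP^2$ or other irreducible symmetric $R$-space, or a Pl\"ucker embedded $\widetilde G(l,k;\R)$. The cone $C$ over the minimal product is
\begin{enumerate}
\item area-minimizing, if $\dim C\ge8$, or if $\dim C=7$ and no factor is a circle;
\item stable but not area-minimizing, if $\dim C=7$ and some factor is a circle;
\item unstable, if $\dim C\le6$.
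\end{enumerate}
\end{theorem}

Only two properties of the factors are used. Call a link $M^n$ \emph{tame} if it is a great circle, or if its shape operators in the sphere satisfy $|A_v|^2\le n$ for all unit normals $v$ and its reach in Euclidean space is at least $\sqrt{3/(2n)}$. The factors in Theorem \ref{A} are tame.

\begin{theorem}\label{B}
Let $m\ge2$, and let each of $M_2,\dots,M_m$ be
\begin{enumerate}
\item[(a)] a tame link, or
\item[(b)] a link satisfying Lawlor's criterion (Definition \ref{lawdef}), or
\item[(c)] the link of a regular area-minimizing hypercone.
\end{enumerate}
Let $M_1$ be of one of these kinds, or the possibly singular link of an arbitrary area-minimizing cone. Then the cone over the minimal product is area-minimizing if and only if \eqref{D} holds.
\end{theorem}

\begin{remark}
Thus Zhang's question has a positive answer throughout the range \eqref{D} as soon as one of the two links is of kind (a), (b) or (c). For instance, if $C(L^p)$ is any area-minimizing cone, then the cone over the minimal product of $L$ and $S^q$ is area-minimizing exactly when the cone over the minimal product of $S^p$ and $S^q$ is.
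\end{remark}

One would like to let all the factors be links of arbitrary area-minimizing cones. This is impossible.

\begin{theorem}\label{C}
There is $n_0$ such that, for all $n_1,n_2\ge n_0$, there are oriented links $L_1^{n_1}$, $L_2^{n_2}$ with the following properties. Each $L_i$ is a disjoint union of great spheres, and $C(L_i)$ is calibrated by a constant form. Neither the cone over the minimal product of $L_1$ and $L_2$ nor the Cartesian product $C(L_1)\times C(L_2)$ is area-minimizing as an integral current.
\end{theorem}

\begin{remark}
Whether Cartesian products of area-minimizing currents minimize is a classical problem, related to Federer's question whether the product of two calibrations on orthogonal spaces is a calibration \cite{Fed,Mor}. Z\"ust \cite{Zus} answered Federer's question in the negative. That by itself does not prevent a product of currents from being calibrated by some other form. We know of no earlier example in which the product fails to minimize.
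\end{remark}

Section 2 collects the geometry of minimal products and of the factors, and the facts on retractions that we need. Sections 3 and 4 prove Theorem \ref{A}, by explicit functions and without numerical tables. Section 5 proves Theorem \ref{B}. Section 6, which is independent of the others, proves Theorem \ref{C}.

\section{Preliminaries}

\subsection{Minimal products}

For a link $M^n\subset S^{N-1}$, let $b(M)$ be the least constant $b$ with
\[
|(Q-P)^\perp|\le \tfrac b2|Q-P|^2\qquad(P,Q\in M),
\]
where $\perp$ is the projection to the normal space of $M$ in $\R^N$ at $P$. The reach of $M$ is $1/b(M)$ \cite[Theorem 4.18]{Fed59}, so the reach condition for tameness reads $b(M)^2\le 2n/3$. Since $\frac12|Q-P|^2=1-\ip PQ$, and the component of $Q-P$ along $P$ is $-(1-\ip PQ)$, the bound $b(M)^2\le1+\kappa^2$ is equivalent to
\begin{equation}\label{two}
\ip vQ\le\kappa\,(1-\ip PQ)
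\end{equation}
for all $P,Q\in M$ and all unit normals $v$ at $P$ tangent to the sphere. Letting $Q\to P$, we see that \eqref{two} bounds the eigenvalues of $A_v$ by $\kappa$.

\begin{lemma}\label{prod}
A minimal product $M^n$ of tame links satisfies $|A_v|^2\le n$ for all unit normals, and $b(M)^2\le n$. If no factor is a circle, then $b(M)^2\le2n/3$.
\end{lemma}

\begin{proof}
We use the formula for the shape operator from \cite{TZ,JCX}. A unit normal at $(\lambda_iP_i)$ is $v=(\xi_i+\beta_iP_i)$, where $\xi_i$ is normal to $M_i$ in its sphere, $\sum\lambda_i\beta_i=0$ and $\sum(|\xi_i|^2+\beta_i^2)=1$. Then $A_v=\bigoplus\lambda_i^{-1}(A_{\xi_i}-\beta_iI)$. As the $A_{\xi_i}$ are traceless,
\[
|A_v|^2=\sum\frac n{n_i}\big(|A_{\xi_i}|^2+n_i\beta_i^2\big)\le n.
\]
Adding the inequalities which define $b(\lambda_iM_i)=b(M_i)/\lambda_i$ gives $b(M)^2\le n\max_i b(M_i)^2/n_i$. Finally, a great circle has $b=1$.
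\end{proof}

\subsection{Standard embeddings and Pl\"ucker embeddings}

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a noncompact simple real Lie algebra. Let $0\neq z\in\mathfrak p$ be such that $\operatorname{ad}z$ has only the eigenvalues $0,\pm1$. The orbit $O=\operatorname{Ad}(K)z$, rescaled into the unit sphere, is a standardly embedded irreducible symmetric $R$-space; see \cite{BCO}. The embedding of $G(l,k;\mathbb F)$ by Hermitian projectors comes from $\mathfrak{sl}(k,\mathbb F)$, and that of $\mathbb OP^2$ from $\mathfrak e_{6(-26)}$.

\begin{prop}\label{tame}
All the factors in Theorem \ref{A} are tame.
\end{prop}

\begin{proof}
Spheres have $A_v=0$ and $b=1$, so they are tame. This covers the $R$-spaces with $\mathfrak g$ of real rank one.

Let the rank be at least two, and give $\mathfrak p$ one half of the Killing form as metric. A vector $\xi$ normal to $O$ at $z$ lies in a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ containing $z$. Order the restricted roots so that $\alpha(z)\in\{0,1\}$ for $\alpha>0$, and let $m_\alpha$ be their multiplicities. Then
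\[
|H|^2=\sum_{\alpha>0}m_\alpha\alpha(H)^2\qquad(H\in\mathfrak a).
\]
The eigenvalues of the shape operator of $O$ in the direction $\xi$ are the numbers $-\alpha(\xi)$ with $\alpha(z)=1$, with multiplicities $m_\alpha$ \cite{BCO}. Hence $|z|^2=\dim O=n$, and this operator has trace $-\ip z\xi$ and squared norm at most $|\xi|^2$. So $M=O/\sqrt n$ is minimal and has $|A_v|^2\le n$.

Given a root $\alpha$, irreducibility provides a root $\beta$ neither proportional nor orthogonal to $\alpha$. The roots $\beta$ and $s_\alpha\beta$ are not proportional, and $|\ip\alpha\beta|\ge|\alpha|^2/2$. Taking $H$ dual to $\alpha$ gives $|\alpha|^2\ge(1+\frac14+\frac14)|\alpha|^4$, that is, $|\alpha|^2\le2/3$.

If $|\xi|^2\le3/2$, it follows that no root has opposite signs on $z$ and $z+\xi$. So these two vectors lie in a common closed Weyl chamber. By Kostant's theorem \cite{Kos}, $O$ projects to $\mathfrak a$ onto the convex hull of the Weyl orbit of $z$. Therefore $\ip{z+\xi}{Q-z}\le0$ for $Q\in O$, which says $\ip\xi{Q-z}\le\frac12|Q-z|^2$. Thus $b(M)^2\le2n/3$.

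Now let $M=\widetilde G(l,k;\R)\subset\Lambda^l\R^k$ with $2\le l\le k-l$, so that $n=l(k-l)\geq4$. Let $P=e_1\wedge\dots\wedge e_l$, and let $f_a$ be an orthonormal basis of the complementary space. Replacing one $e_i$ by one $f_a$ gives an orthonormal tangent basis $E_{ia}$. The second fundamental form in the sphere, evaluated on $(E_{ia},E_{jb})$, is the vector obtained by making both replacements if $i\ne j$ and $a\neq b$, and is zero otherwise. Each such unit normal occurs, up to sign, in four entries. So $|A_v|^2\le4\le n$, as in \cite{JC}.

In suitable bases any $Q\in M$ is $\pm\bigwedge_j(\cos\theta_j\,e_j+\sin\theta_j\,f_j)$ with $\theta_j\in[0,\pi/2]$. Put $c=\prod\cos\theta_j=|\ip PQ|$, and let $Q^N$ be the part of $Q$ orthogonal to $P$ and $T_PM$. If $c>0$, then $\tan^2\theta\ge-\log\cos^2\theta$ gives
\[
|Q^N|^2=1-c^2-c^2\sum\tan^2\theta_j\le1-c^2+2c^2\log c\le2(1-c)^2 .
\]
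For the last step, the right side minus the left side vanishes at $c=1$ and has derivative $-4(1-c+c\log c)\le0$. The final bound is trivial for $c=0$. So $b(M)^2\le3$, which suffices for $n\ge6$. If $n=4$, then $|Q^N|=\sin\theta_1\sin\theta_2\le1-c$, so $b(M)^2\le2$.
\end{proof}

\subsection{Retractions and Lawlor's criterion}

The following is a flexible form of the area-nonincreasing retractions of \cite{Law}.

\begin{defn}
A \emph{retraction pair} $(F,\pi)$ for a link $M^n\subset S^{N-1}$ consists of
\begin{itemize}
\item a continuous function $F:\R^N\to[0,\infty)$, positively homogeneous of degree $n+1$, equal to $\frac1{n+1}$ on $M$, and $C^1$ on $U=\{F>0\}$;
\item a $C^1$ submersion $\pi:U\to M$, homogeneous of degree $0$ and equal to the identity on $M$.
\end{itemize}
Let $J\pi$ be the $n$-dimensional Jacobian, and let $D$ be the gradient along the fibres of $\pi$. The \emph{cost} of the pair is the supremum over $U$ of $|DF|\,J\pi=|dF\wedge\pi^*\vol_M|$. The link is \emph{retractable} if it has pairs of cost at most $1+\varepsilon$ for every $\varepsilon>0$.
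\end{defn}

Throughout, $\chi=\chi_\delta$ is a smooth function on $[0,\infty)$ with $\chi=0$ on $[0,\delta]$, $0\le\chi'\le1$ and $\chi(\rho)\ge\rho-2\delta$. We write $\M$ for mass.

\begin{lemma}\label{ret}
The cone over a retractable link is area-minimizing.
\end{lemma}

\begin{proof}
Put $\rho=((n+1)F)^{1/(n+1)}$. The map $\chi(\rho)\pi$, extended by zero, is $C^1$ from $\R^N$ to $C(M)$. It pulls the volume form of the cone back to $\chi^n\chi'\,d\rho\wedge\pi^*\vol_M$, which has norm at most $1+\varepsilon$. By the constancy theorem it carries any competitor $T$ to the cone truncated at radius $\chi(1)$. So $(1+\varepsilon)\M(T)\ge\chi(1)^{n+1}\vol(M)/(n+1)$. Let $\delta,\varepsilon\to0$.
\end{proof}

\begin{defn}\label{lawdef}
A link \emph{satisfies Lawlor's criterion} (with a uniform vanishing angle) if there are $t_0>0$ and a continuous function $h$ on $[0,t_0]$, positive and $C^1$ on $[0,t_0)$, with $h(0)=1$ and $h(t_0)=0$, such that the following hold.
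\begin{enumerate}
\item[(i)] The map $(s,P,w)\mapsto s(P+w)$ is injective, where $s>0$, $P\in M$, and $w$ is normal to $M$ in the sphere at $P$ with $|w|<t_0$.
\item[(ii)] For all unit normals $v$ and $0\le t<t_0$,
\begin{equation}\label{ode}
\Big(h-\frac{th'}{n+1}\Big)^2+\Big(\frac{h'}{n+1}\Big)^2\le\det(I-tA_v)^2 .
\end{equation}
\end{enumerate}
\end{defn}

In this case put $\pi(s(P+w))=P$ and $F(s(P+w))=s^{n+1}h(|w|)/(n+1)$, with $F=0$ elsewhere. By \eqref{ode}, $h'(0)=0$ and the determinant does not vanish, so $F$ and $\pi$ are $C^1$ on $U$. At $s(P+tv)$ we have $J\pi=s^{-n}\det(I-tA_v)^{-1}$, and the functions $s$ and $st$ have the orthonormal gradients $P$ and $v$. So \eqref{ode} says that
\begin{equation}\label{full}
|\nabla F|\,J\pi\le1 .
\end{equation}
In particular $M$ is retractable.

\section{Cones of dimension bigger than $7$}

\begin{lemma}\label{inj}
If \eqref{two} holds with $\kappa>0$, then condition (i) holds with $t_0=1/\kappa$, and $\pi(x)$ is the unique maximum point of $\ip x\cdot$ on $M$.
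\end{lemma}

\begin{proof}
If $x=s(P+w)$ and $Q\ne P$, then $\ip x{P-Q}\ge s(1-\kappa|w|)(1-\ip PQ)>0$. So $x$ determines $P$, and hence $s$ and $w$.
\end{proof}

The next estimate is Lawlor's determinant bound when $\kappa^2=n-1$, and improves it for smaller $\kappa$. The proof is the usual one for Bennett's inequality \cite{Ben}.

\begin{lemma}\label{det}
Let $A$ be a traceless symmetric $n\times n$ matrix with $|A|^2\le n$ and eigenvalues at most $\kappa$, where $\kappa>0$. For $0\le t<1/\kappa$,
\[
\det(I-tA)\ge(1-\kappa t)^{n/(1+\kappa^2)}\,(1+t/\kappa)^{n\kappa^2/(1+\kappa^2)} .
\]
\end{lemma}

\begin{proof}
On $(-\infty,\kappa]$ the function $f(x)=\log(1-tx)$ has $f''\le0$ and $f'''\le0$. Let $q=q_0+q_1x+q_2x^2$ agree with $f$ at $\kappa$, and to first order at $-1/\kappa$. Then $q_2\le0$, and $f(x)-q(x)=\frac16f'''(x^*)(x+1/\kappa)^2(x-\kappa)\ge0$ for some $x^*\le\kappa$. Summing over the eigenvalues gives $\log\det(I-tA)\ge n(q_0+q_2)$.

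The measure with mass $1/(1+\kappa^2)$ at $\kappa$ and mass $\kappa^2/(1+\kappa^2)$ at $-1/\kappa$ has moments $1,0,1$. So $q_0+q_2$ is the integral of $q$, hence of $f$, against this measure.
\end{proof}

\begin{theorem}\label{high}
A link with $n\ge7$, $|A_v|^2\le n$ and $b(M)^2\le n$ satisfies Lawlor's criterion, with $t_0=1/\sqrt{n-1}$.
\end{theorem}

\begin{proof}
Put $\kappa=\sqrt{n-1}$, $\tau=\kappa t\in[0,1]$ and $h=(1-\tau^2)^{5/2}$. By Lemma \ref{det},
\[
\det(I-tA_v)\ge(1-\tau)\Big(1+\frac\tau{n-1}\Big)^{n-1}\ge(1-\tau)\Big(1+\frac\tau6\Big)^6 .
\]
The left side of \eqref{ode} is
\[
(1-\tau^2)^3\Big[\Big(1-\tau^2+\frac{5\tau^2}{n+1}\Big)^2+\frac{25(n-1)}{(n+1)^2}\tau^2\Big].
\]
The bracket is largest for $n=7$, where it equals $1+\frac{51}{32}\tau^2+\frac9{64}\tau^4\le1+\frac74\tau^2$. It remains to compare
\begin{align*}
(1-\tau)(1+\tau)^3(1+\tfrac74\tau^2)&\le1+2\tau+\tfrac74\tau^2+\tfrac32\tau^3-\tau^4,\\
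(1+\tfrac\tau6)^{12}&\ge1+2\tau+\tfrac{11}6\tau^2+\tau^3+\tfrac13\tau^4 .
\end{align*}
The second right side exceeds the first by $\tau^2(\frac1{12}-\frac12\tau+\frac43\tau^2)$, which is nonnegative since $\frac14<\frac49$. Lemma \ref{inj} gives (i).
\end{proof}

\section{Cones of dimension at most $7$}

\begin{theorem}\label{seven}
A link with $n=6$, $|A_v|^2\le6$ and $b(M)^2\le4$ satisfies Lawlor's criterion, with $t_0=1/\sqrt3$.
\end{theorem}

\begin{proof}
Put $\kappa=\sqrt3$, $t=\sqrt3\,z$ with $0\le z\le1/3$, and $h=(1-9z^2)^3$. Lemma \ref{det} gives $\det(I-tA_v)^2\ge(1-3z)^3(1+z)^9$. The left side of \eqref{ode} is $\frac1{49}(1-9z^2)^4(49+846z^2+81z^4)$. So we need
\[
(1-3z)(1+3z)^4(49+846z^2+81z^4)\le49(1+z)^9 .
\]
The left side is $49+441z+1728z^2+4968z^3+3402z^4-56862z^5$ plus higher terms with negative coefficients. Hence the right side minus the left side is at least
\[
z^2\,(36-852z+2772z^2+63036z^3).
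\]
This is nonnegative, because the arithmetic--geometric mean inequality gives $9+2704z^2\ge312z$ and $\frac{27}2+\frac{27}2+32000z^3\ge540z$. Lemma \ref{inj} gives (i).
\end{proof}

The necessity of \eqref{D} requires no hypothesis on the factors.

\begin{prop}\label{nec}
If $m\ge2$ and \eqref{D} fails, then the cone over a minimal product of nonzero cycles is not area-minimizing.
\end{prop}

\begin{proof}
The minimal product is associative. So we may assume that there are two factors $L_1^p$, $L_2^q$, with $p+q\le5$ or $(p,q)=(1,5)$. In these cases the cone over $S^p\times S^q$ is not area-minimizing \cite{Sim,Simoes}, and by Lawson's reduction \cite{Lawson} it has an invariant competitor of smaller area. That is, there is a Lipschitz arc $\gamma$ in the quadrant $r,s\ge0$, from $(\lambda_1,\lambda_2)$ to a coordinate axis, with
\[
\int_\gamma r^ps^q\,d\ell<\frac{\lambda_1^p\lambda_2^q}{p+q+1}.
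\]
Push $\gamma\times L_1\times L_2$ forward by $(r,s,x,y)\mapsto(rx,sy)$. At the end of $\gamma$ one factor collapses, so the image has boundary $\pm\lambda_1L_1\times\lambda_2L_2$. Its mass is at most $\M(L_1)\M(L_2)\int_\gamma r^ps^q\,d\ell$, which is less than the mass of the truncated cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{tame} and Lemma \ref{prod}, Theorem \ref{high} or Theorem \ref{seven} applies whenever \eqref{D} holds. Lemma \ref{ret} then gives (1). In all other cases the cone does not minimize, by Proposition \ref{nec}.

The second variation of the cone is $\int|\nabla^\perp V|^2-|A_V|^2$, where $|A_V|^2\le n|V|^2/r^2$ and $r$ is the distance to the vertex. The sharp Hardy inequality on the cone is $\int|\nabla f|^2\ge\frac{(n-1)^2}4\int f^2/r^2$, and its constant is approached by radial functions. For $n=6$ we have $25/4>6$, so Kato's inequality gives stability.

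For $n\le5$, group the factors into two. The unit normal $v=(\lambda_2P_1,-\lambda_1P_2)$ is parallel in the normal bundle and has $|A_v|^2=n>(n-1)^2/4$. So some field $f(r)v$ has negative second variation.
\end{proof}

\section{Products with area-minimizing factors}

\subsection{Hypercones}

It is well known that the orthogonal trajectories of the Hardt--Simon foliation define a projection to the cone; see \cite{TZ}. We need a smooth version of this.

\begin{prop}\label{hyper}
The link $\Sigma^n\subset S^{n+1}$ of a regular area-minimizing hypercone is retractable.
\end{prop}

\begin{proof}
By \cite{HS}, each side of the cone is foliated by the dilates of a smooth minimal hypersurface, and these converge smoothly to the cone away from $0$. (For a hyperplane, use parallel hyperplanes.) Their unit normals form a continuous, weakly divergence-free field on $\R^{n+2}\setminus\{0\}$. It is homogeneous of degree $0$ and equals the unit normal $\nu$ on the cone. Averaging it over rotations close to the identity, we get a smooth homogeneous field $X$ with
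\[
\operatorname{div}X=0,\qquad|X|\le1,\qquad\ip X\nu\ge1-\varepsilon\ \text{ on }\Sigma .
\]

Let $Z$ be the part of $X$ tangent to the unit sphere. Along $\Sigma$ it points into one side, so each of its trajectories meets $\Sigma$ at most once. Its flow therefore identifies $\Sigma\times\R$ with an open subset $W$ of the sphere. Let $\pi$ and $t$ be the two coordinates, extended with degree $0$ to the cone over $W$.

Put $\Omega=X\lrcorner\,dx_1\wedge\dots\wedge dx_{n+2}$ and $\psi=\frac1{n+1}x\lrcorner\,\Omega$, so that $d\psi=\Omega$. The form $\psi$ is nonzero over $W$, and is annihilated by $x$ and $Z$, which span $\ker d\pi$. With a suitable orientation of $\Sigma$ it follows that $\psi=F_0\,\pi^*\vol_\Sigma$. Here $F_0>0$ is smooth and homogeneous of degree $n+1$, and $(n+1)F_0=\ip X\nu$ on $\Sigma$. Since $dt(Z)=1$, we also have $|dt\wedge\psi|=\frac1{n+1}$.

Choose $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$, $\eta(0)=1$ and $|\eta'|\le\varepsilon$. Then $\eta(t)F_0$ extends continuously by zero, and
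\[
|d(\eta F_0)\wedge\pi^*\vol_\Sigma|=|\eta\,\Omega+\eta'\,dt\wedge\psi|\le1+\varepsilon .
\]
Divide $\eta F_0$ by $(n+1)F_0\circ\pi$, which is constant on the fibres. The result is a retraction pair of cost at most $(1+\varepsilon)/(1-\varepsilon)$.
\end{proof}

\subsection{Retractable factors}

For $R$-spaces, the idea of building a retraction of the product from retractions of the factors is due to Ohno--Sakai \cite{OS}. The following argument loses nothing in comparison with spheres.

\begin{prop}\label{many}
Suppose that \eqref{D} holds and each $M_i$ is tame or retractable. Then the minimal product $M$ is retractable. The pairs can be chosen with $\pi(x)=(\lambda_i\pi_i(x_i))_i$ and with $x_i\neq0$ on $U$. If $M_1=S^p\subset\R^{p+1}$, they can also be chosen so that $\pi_1(x_1)=x_1/|x_1|$ and $F$ depends on $x_1$ only through $|x_1|$.
\end{prop}

\begin{proof}
Let $I$ be the set of indices of the factors which are not tame. Replace $M_i$ by $S^{n_i}$ for $i\in I$. The new product $M^*$ has tame factors and satisfies \eqref{D}. Theorem \ref{high} or \ref{seven} gives it a pair $(F^*,\pi^*)$ satisfying \eqref{full}.

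By Lemma \ref{inj}, $\pi^*(x)$ is the unique maximum point of $\ip x\cdot$ on the product $M^*$. So its $j$th component is $\lambda_j\pi^*_j(x_j)$, where $\pi^*_j(x_j)$ is the unique maximum point of $\ip{x_j}\cdot$ on the $j$th factor. In particular $F^*=0$ whenever some $x_j=0$. For a sphere factor, $\pi_j^*(x_j)=x_j/|x_j|$ has Jacobian $|x_j|^{-n_j}$, and $F^*$ depends on $x_j$ only through $|x_j|$.

We may thus regard $F^*$ as a function $f$ on the ambient space of $M$, depending on $r_i=|x_i|$ for $i\in I$ and on $x_j$ for $j\notin I$. Put $\pi_j=\pi_j^*$ for $j\notin I$, and
\[
J_0=\prod_{i=1}^m\lambda_i^{n_i}\prod_{j\notin I}J\pi_j,\qquad w=\prod_{i\in I}r_i^{n_i}.
\]
Where $f>0$, we have
\begin{equation}\label{key}
|\nabla f|\,J_0\le w,\qquad (n_i+1)f\,J_0\le r_i\,w\quad(i\in I).
\end{equation}
The first inequality is \eqref{full}. For the second, decrease $r_i$ until $f$ first vanishes, which happens by $r_i=0$, and integrate the first inequality. The factor $J_0$ does not depend on $r_i$.

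For $i\in I$ choose a pair $(F_i,\pi_i)$ for $M_i$ of cost at most $1+\varepsilon$, and write $F_i=r_i^{n_i+1}u_i/(n_i+1)$. The function $u_i$ is bounded and homogeneous of degree $0$. The fibres of $\pi_i$ contain the radial direction, and $Du_i$ is orthogonal to it. Hence, where $u_i>0$,
\[
|DF_i|^2=r_i^{2n_i}u_i^2(1+\beta_i^2),\qquad\beta_i=\frac{r_i|Du_i|}{(n_i+1)u_i}.
\]
Set $F=f\prod_{i\in I}u_i$ and $\pi=(\lambda_i\pi_i)_i$. This is a retraction pair for $M$ of the stated form. The vectors $Df$ and $Du_i$, $i\in I$, are mutually orthogonal, so \eqref{key} gives
\[
|DF|^2J_0^2\le w^2\Big(1+\sum_{i\in I}\beta_i^2\Big)\prod_{i\in I}u_i^2\le w^2\prod_{i\in I}u_i^2(1+\beta_i^2)=\prod_{i\in I}|DF_i|^2 .
\]
Since $J\pi=J_0\prod_{i\in I}J\pi_i$, the cost is at most $(1+\varepsilon)^m$.
\end{proof}

\subsection{One arbitrary factor}

\begin{prop}\label{one}
Let $L\subset S^{N_1-1}$ be a $p$-cycle, $p\geq1$, whose cone is area-minimizing. Let $M_2,\dots,M_m$ be tame or retractable, and suppose that \eqref{D} holds with $n_1=p$. Then the cone over the minimal product $M$ of $L,M_2,\dots,M_m$ is area-minimizing.
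\end{prop}

\begin{proof}
Write $M=\lambda_1L\times Y$ with $Y=\lambda_2M_2\times\dots\times\lambda_mM_m\subset\R^{N'}$. Proposition \ref{many}, applied with $S^p$ in place of $L$, gives a pair of cost at most $1+\varepsilon$. It consists of a function $F(r,x')$, $r=|x_1|$, and a map $(\lambda_1x_1/r,\pi'(x'))$, where $\pi'$ takes values in $Y$.

From now on let $x_1$ range over $\R^{N_1}$, and let $D$ be the gradient along the fibres of $\pi'$ in $\{F>0\}\subset\R^{N_1}\times\R^{N'}$. The cost bound reads $\lambda_1^p|DF|\,J\pi'\le(1+\varepsilon)r^p$. Integrate it in $r$ as in \eqref{key}, and define $\rho\geq0$ by $\rho^{p+1}=(p+1)\lambda_1^pF$. We obtain
\begin{equation}\label{rho}
\max\Big\{|D\rho|\,(\rho/r)^p,\ (\rho/r)^{p+1}\Big\}\,J\pi'\le1+\varepsilon .
\end{equation}
On $M$ the function $\rho$ has the constant value $\rho_0$ given by $\rho_0^{p+1}=(p+1)\lambda_1^p/(n+1)$.

Consider the $C^1$ map $\Psi=\chi(\rho)\,x_1/r$ to $\R^{N_1}$, extended by zero. Its differential along a fibre of $\pi'$ has the singular value $\chi'|D\rho|$ once, and all its other nonzero singular values equal $\chi/r$. By \eqref{rho}, its Jacobian on any $(p+1)$-plane tangent to a fibre satisfies
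\begin{equation}\label{jac}
J_{p+1}\Psi\cdot J\pi'\le1+\varepsilon .
\end{equation}

Let $T$ be a compactly supported chain with $\partial T=M$, and take $\delta<\rho_0$. For almost every $\delta'\in(0,\delta)$, the restriction $T'$ of $T$ to $\{\rho>\delta'\}$ is an integral chain whose boundary is $M$ plus a chain in $\{\rho=\delta'\}$. Slice $T'$ by $\pi'$. For almost every $y\in Y$, the slice $T_y$ is a $(p+1)$-chain whose boundary is $\pm\lambda_1L\times\{y\}$ plus a $p$-chain in $\{\rho=\delta'\}$.

The map $\Psi$ collapses this last chain to a point. So $\Psi_\#T_y$ has as boundary the dilate of $\pm L$ by $\chi(\rho_0)$. Because $C(L)$ is area-minimizing,
\[
\M(\Psi_\#T_y)\ge\frac{\chi(\rho_0)^{p+1}}{p+1}\,\M(L).
\]
By the coarea formula and \eqref{jac}, $\int_Y\M(\Psi_\#T_y)\,dy\le(1+\varepsilon)\M(T)$. Letting $\delta,\varepsilon\to0$, we get $\M(T)\ge\lambda_1^p\,\M(L)\vol(Y)/(n+1)$. This is the mass of the truncated cone.
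\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Links of kinds (b) and (c) are retractable, by \eqref{full} and Proposition \ref{hyper}. Sufficiency of \eqref{D} follows from Proposition \ref{many} with Lemma \ref{ret}, or from Proposition \ref{one}. Necessity is Proposition \ref{nec}.
\end{proof}

\section{Two arbitrary factors}

In this section coefficients are integers. We identify forms with multivectors through the Euclidean metric, and write $\|\cdot\|$ for comass. The mass of a multivector is its norm dual to comass. Equivalently, it is the least sum of norms in a decomposition into simple vectors. We first find a product of multivectors with small mass, then realize it by affine planes, and finally place these planes inside regular cones.

\subsection{The mass of a product}

Fix $d\ge350$. On $V=\C^{2d}=\mathbb H^d$ put
\[
\sigma=\sum_{i=1}^d dz_{2i-1}\wedge dz_{2i},\qquad\varphi=\operatorname{Re}\frac{\sigma^{d-1}}{(d-1)!},\qquad R=d\,2^{2d-3}.
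\]
The form $\varphi$ is one of the hyper-K\"ahler calibrations of Bryant--Harvey \cite{BH}. To see that $\|\varphi\|\le1$, note that on a unitary frame $\sigma^{d-1}/(d-1)!$ is the Pfaffian of a matrix of operator norm at most $1$. By Hadamard's inequality, the complex wedge product of any unit vectors is a multiple, of modulus at most $1$, of the wedge product of a unitary frame.

In real coordinates $\varphi$ is a sum of $R$ distinct coordinate monomials with coefficients $\pm1$. So it calibrates the corresponding $R$ oriented coordinate planes. The same holds for $*\varphi$, since the Hodge star preserves comass. Let $V'$ be a second copy of $V$, whose objects are marked by a prime.

\begin{prop}\label{mass}
The $4d$-vector $\varphi\wedge(*\varphi)'$ of $V\oplus V'$ has mass less than $R^2$.
\end{prop}

\begin{proof}
Let $\Phi$ be any real $4d$-form with $\|\Phi\|\le1$. For $a,b\in\Lambda^jV$ put $B(a,b)=\Phi(a\wedge(*b)')$, and extend $B$ complex bilinearly. We must bound $B(\varphi,\varphi)$. As in \cite{Zus}, we test on diagonal planes. Let $e_1,\dots,e_{4d}$ be an oriented orthonormal basis, $g\in O(V)$, $c=\cos\theta$ and $s=\sin\theta$. Evaluating $\Phi$ on the unit simple vector $\bigwedge_j(c\,ge_j+s\,e_j')$ gives
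\begin{equation}\label{diag}
\Big|\sum_{I\subset\{1,\dots,4d\}}c^{|I|}s^{4d-|I|}B(ge_I,e_I)\Big|\le1 .
\end{equation}

The group $Sp(d)\times SU(2)$ acts orthogonally on $\mathbb H^d$. Here $Sp(d)$ is the group of unitary maps preserving $\sigma$. The diagonal circle of $SU(2)$ acts by complex scalars, so that forms of type $(a,b)$ have weight $a-b$. We determine the $Sp(d)$-invariant highest weight vectors of weight $2d-2$ in $\Lambda^*V\otimes\C$.

The types of this weight are $(2d-2,0)$, $(2d-1,1)$ and $(2d,2)$. As $Sp(d)$-modules these are $\Lambda^2E$, $E\otimes E$ and $\Lambda^2E$, where $E=\C^{2d}$, so each contains exactly one invariant line. The middle line lies in the irreducible $SU(2)$-module generated by $\sigma^d$, whose highest weight is $2d$. The other two lines have the largest weight possible in their degree. So the vectors we seek are spanned by two unit vectors: $v=\sigma^{d-1}/|\sigma^{d-1}|$ of degree $2d-2$, and some $v_+$ of degree $2d+2$.

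By Schur orthogonality, the orthogonal projection onto the span of $v$ and $v_+$ is the Haar average of the action of $(g,q)\in Sp(d)\times SU(2)$ against the weight $(2d-1)\overline{q_{11}}^{\,2d-2}$. Since $|q_{11}|^2$ is uniformly distributed on $[0,1]$, this weight has $L^1$ norm $(2d-1)/d<2$. Put $x=B(v,\bar v)$ and $y=B(v_+,\bar v_+)$. Averaging the sum in \eqref{diag} against the weight gives
\[
(cs)^{2d-2}\,|s^4x+c^4y|\le2 .
\]
The same holds with $c$ and $s$ exchanged. Eliminating $y$, we find for $0<\theta<\pi/4$ that
\[
|x|\le\frac{2}{(c^4-s^4)(cs)^{2d-2}}=\frac{2^{2d-1}}{\cos2\theta\,\sin^{2d-2}2\theta}.
\]
The choice $\cos^22\theta=1/(2d-1)$ makes $\sin^{2d-2}2\theta\ge e^{-1/2}$. Thus
\[
|B(v,\bar v)|\le K:=2^{2d-1}\sqrt{e(2d-1)} .
\]

Conjugation of the coordinates of $V$ is an orthogonal map taking $v$ to $\bar v$. Applying the estimate to the pull-back of $\Phi$ under this map of the first summand gives $|B(\bar v,\bar v)|\le K$. Since $\varphi=\sqrt{R/2}\,(v+\bar v)$, we conclude that $|B(\varphi,\varphi)|\le2RK$. Finally, $2K<R$ is equivalent to $d^2>64e(2d-1)$, which holds because $d\geq350>128e$.
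\end{proof}

\begin{prop}\label{affine}
There are finite sums $X_1$, $X_2$ of oriented affine planes in $V$, $V'$ (repetitions allowed), calibrated by $\varphi$ and $(*\varphi)'$ respectively, such that $X_1\times X_2$ is not area-minimizing.
\end{prop}

\begin{proof}
Let $Y_1$ be the sum of all distinct integer translates of the $R$ oriented coordinate planes occurring in $\varphi$. Define $Y_2$ in the same way from $(*\varphi)'$. Then $Y_1\times Y_2$ is the lift of a cycle $S$ of the torus $\R^{8d}/\Z^{8d}$, of mass $R^2$ and homology class $\varphi\wedge(*\varphi)'$.

By Proposition \ref{mass}, this class is a finite sum of simple vectors of total norm less than $R^2$. Approximate each of them by a wedge product of rational vectors, and expand the small rational remainder in the coordinate basis. After clearing denominators, some positive multiple $\ell\,\varphi\wedge(*\varphi)'$ is a sum of wedge products of integer vectors, of total norm less than $\ell R^2$. Each of these is the class of a linear subtorus with multiplicity, whose mass is its norm. So $\ell S=S'+\partial H$, with integral currents $S',H$ and $\M(S')<\ell R^2$.

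Lift to $\R^{8d}$, and let $H_N$ be the restriction of the lift of $H$ to a cube $a+[0,N]^{8d}$, with $a$ generic and $N\in\mathbb N$. Passing from $\ell Y_1\times Y_2$ to $\ell Y_1\times Y_2-\partial H_N$ saves mass $(\ell R^2-\M(S'))N^{8d}$ inside the cube. By periodicity, it adds a slice of mass $O(N^{8d-1})$ on the boundary of the cube. For large $N$ this is a strict gain. Let $X_1$ and $X_2$ consist of the planes of $\ell Y_1$ and $Y_2$ which meet a sufficiently large ball.
\end{proof}

\subsection{From affine planes to regular cones}

We use two classical facts. The first is the torus lemma \cite{DHM}: if $A,B$ are forms of equal degree on $\R^N$, then on $\R^N\oplus\R^2$
\begin{equation}\label{torus}
\|A\wedge dx+B\wedge dy\|=\max_t\|A\cos t+B\sin t\| .
\end{equation}
Indeed, a unit simple vector can be written $(c_1u_1+s_1w_1)\wedge(c_2u_2+s_2w_2)\wedge w_3\wedge\cdots$, with orthonormal $u_i\in\R^2$, orthonormal $w_i$ in $\R^N$ (enlarged if necessary), and $c_i^2+s_i^2=1$. The form takes on it a value at most $|c_1s_2|+|s_1c_2|\le1$ times the right side of \eqref{torus}.

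The second is Banach's theorem \cite{Ban}: a real symmetric multilinear form on a Euclidean space attains its norm on the diagonal.

\begin{lemma}\label{flex}
Let $\psi$ be a form of comass one on a Euclidean space $W$, and let $P_1,\dots,P_s$ be oriented $k$-planes calibrated by $\psi$ (repetitions allowed). Let $r\ge2s$ be even, and let $t_1,\dots,t_s\in(0,\pi)$ be distinct. If $g_1,\dots,g_s\in SO(W)$ are sufficiently close to the identity, then the planes
\[
g_\alpha P_\alpha\oplus e^{it_\alpha}\R^r\subset W\oplus\C^r\qquad(1\le\alpha\le s)
\]
are calibrated by one constant form.
\end{lemma}

\begin{proof}
The form $\psi_\alpha=(g_\alpha^{-1})^*\psi$ calibrates $g_\alpha P_\alpha$. Let $\varepsilon=\max\|\psi_\alpha-\psi\|$ and $Q(t)=\prod_\alpha\sin^2(t-t_\alpha)$. By Hermite interpolation there are trigonometric polynomials $h_\alpha$ in $2t$, of degree at most $s$, with $h_\alpha(t_\beta)=\delta_{\alpha\beta}$ and $h_\alpha'(t_\beta)=0$. Put
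\[
\psi(t)=(1-Q(t))\,\psi+\sum_\beta h_\beta(t)\,(\psi_\beta-\psi),
\]
so that $\psi(t_\alpha)=\psi_\alpha$.

If $t_\alpha$ is a node nearest to $t$ modulo $\pi$, then $|h_\beta(t)-\delta_{\alpha\beta}|\le CQ(t)$, with $C$ depending only on the nodes. Moreover,
\[
\psi(t)=(1-Q)\psi_\alpha+Q\,(\psi_\alpha-\psi)+\sum_\beta(h_\beta-\delta_{\alpha\beta})(\psi_\beta-\psi).
\]
Hence $\|\psi(t)\|\le1-Q+(1+sC)\varepsilon Q\le1$ for all $t$, once $\varepsilon$ is small.

We can write $\psi(t)$ as a homogeneous polynomial of degree $r$ in $u=(\cos t,\sin t)$. So $\psi(t)=\mu(u,\dots,u)$ for a symmetric $r$-linear map $\mu$ on $\R^2$ with values in $k$-forms. Let $\epsilon_1,\epsilon_2$ be the standard basis of $\R^2$, let $x_l^1,x_l^2$ be the real coordinates of the $l$th copy of $\C$, and set
\[
\Phi=\sum_{i_1,\dots,i_r\in\{1,2\}}\mu(\epsilon_{i_1},\dots,\epsilon_{i_r})\wedge dx_1^{i_1}\wedge\dots\wedge dx_r^{i_r}.
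\]
By $r$ applications of \eqref{torus}, $\|\Phi\|$ is the maximum of $\|\mu(u_1,\dots,u_r)\|$ over unit vectors $u_l$. Apply Banach's theorem to the value of $\mu$ on each fixed unit simple $k$-vector. This gives $\|\Phi\|\le\max_t\|\psi(t)\|\le1$. The value of $\Phi$ on the $\alpha$th plane is $\psi(t_\alpha)(g_\alpha P_\alpha)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use two standard facts \cite[5.4.2, 5.4.8]{Fed}. Limits of area-minimizing currents with locally bounded mass are area-minimizing, and $\R\times T$ is area-minimizing if and only if $T$ is.

Take $X_1,X_2$ from Proposition \ref{affine}. Let $k_i$ be the dimension of $X_i$ and $s_i$ the number of its planes, counted with repetition. We may replace $X_i$ by $X_i\times\R$, enlarging its ambient space and multiplying its calibration by the new coordinate form. So for all large $n_1,n_2$ we can arrange that $n_i=k_i+r_i$ with $r_i\ge2s_i$ even. Let $\lambda_1,\lambda_2$ be the corresponding weights.

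Write $X_1=\sum_\alpha(P_\alpha+a_\alpha)$, where the $P_\alpha$ pass through the origin. Let $W$ be a Euclidean space of dimension at least $2k_1+2$ which contains the ambient space of $X_1$ and a unit vector $o_1$ orthogonal to that space. The planes $\widehat P_\alpha=\R o_1\oplus P_\alpha$ are calibrated by a single constant form on $W$.

For each $j\geq1$ choose distinct $t_\alpha\in(0,1/j)$, and then a small $\varepsilon_j\in(0,1/j)$. Choose $g_\alpha\in SO(W)$ with
\[
g_\alpha=\mathrm{id}+O(\varepsilon_j),\qquad g_\alpha o_1=o_1+\varepsilon_j\lambda_1^{-1}a_\alpha+O(\varepsilon_j^2),
\]
the implied constants being independent of $j$. By a generic perturbation of size $\varepsilon_j^2$, we also arrange that the planes $g_\alpha\widehat P_\alpha$ meet pairwise only at $0$. Then the $(n_1+1)$-planes
\[
\Pi_{\alpha,j}=g_\alpha\widehat P_\alpha\oplus e^{it_\alpha}\R^{r_1}
\]
meet pairwise only at $0$. For small $\varepsilon_j$ they are calibrated by a constant form, by Lemma \ref{flex}. Their sum is therefore a regular calibrated cone $C(L_{1,j})$. Do the same for $X_2=\sum_\beta(Q_\beta+b_\beta)$, with a unit vector $o_2$ and the same $\varepsilon_j$, to get planes $\Pi'_{\beta,j}$ and a cone $C(L_{2,j})$.

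The cone $C_j$ over the minimal product of $L_{1,j}$ and $L_{2,j}$ is the sum over $\alpha,\beta$ of the cones
\[
\Gamma_{\alpha\beta,j}=\{(x,y)\in\Pi_{\alpha,j}\times\Pi'_{\beta,j}:\ |x|/\lambda_1=|y|/\lambda_2\}.
\]
Each of these is the image of a fixed cone, which is smooth at $z=(\lambda_1o_1,\lambda_2o_2)$, under a rotation. The rotation tends to the identity as $j\to\infty$ and moves $z$ to $z+\varepsilon_j(a_\alpha,b_\beta)+O(\varepsilon_j^2)$. Hence $\varepsilon_j^{-1}(\Gamma_{\alpha\beta,j}-z)$ converges smoothly on compact sets to
\[
\R z\times(P_\alpha+a_\alpha)\times\R^{r_1}\times(Q_\beta+b_\beta)\times\R^{r_2},
\]
with an orientation sign independent of $\alpha,\beta$. Up to a permutation of factors and an overall sign,
\[
\varepsilon_j^{-1}(C_j-z)\longrightarrow\R^{1+r_1+r_2}\times X_1\times X_2 .
\]
The limit is not area-minimizing, so $C_j$ is not area-minimizing for large $j$. The same rescalings of $C(L_{1,j})\times C(L_{2,j})$ converge to $\R^{2+r_1+r_2}\times X_1\times X_2$. So these products also fail to minimize for large $j$.
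\end{proof}

\begin{remark}
The links in Theorem \ref{C} are disconnected, and their dimension is very large. Our arguments do not decide the following.
\begin{enumerate}
\item Is there a counterexample to Zhang's question in the range \eqref{D} with connected links?
\item Is there one in which both cones are area-minimizing mod $2$?
\item What is the least $n$ in the range \eqref{D} for which a counterexample exists?
\end{enumerate}
\end{remark}

\end{document}
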